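\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cm}{\mathcal{C}(M)}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ac}{\mathcal{A}^c}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}
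\title{\textbf{A short proof of the existence of multiple closed CMC hypersurfaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Dey proved that in a closed Riemannian manifold $(M^{n+1},g)$, $n+1\geq 3$, every gap of length greater than $c\vol(g)$ in the volume spectrum gives a closed $c$-CMC hypersurface with optimal regularity. He deduced that there are at least $\gamma_0c^{-\frac1{n+1}}$ such hypersurfaces. We give a simpler proof, in all dimensions and with the same constants, which quotes no min-max theorem and no interpolation theorem. The main point is that a small linear perturbation of the functional makes the replacement of the min-max set equal to the set itself, so that replacements never have to be glued.
\end{abstract}

\section{Introduction}
The boundary of a region $\Om\subset(M^{n+1},g)$ has constant mean curvature $c$ with respect to the inward normal (is \emph{$c$-CMC}) exactly when $\Om$ is a critical point of
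\[\ac(\Om)=\cH^n(\del\Om)-c\,\cH^{n+1}(\Om).\]

For $c=0$, the min-max theory of Almgren \cite{Alm}, Pitts \cite{Pit} and Schoen--Simon \cite{SS} produces a minimal hypersurface in every closed manifold. The symmetry $\Om\mapsto M\setminus\Om$ gives a whole sequence of min-max values $\om_1\leq\om_2\leq\dots$, the volume spectrum. It underlies the solution of Yau's conjecture by Marques--Neves \cite{MN17} and Song \cite{Song}.

For $c>0$ this symmetry is lost. Zhou and Zhu \cite{ZZ19} constructed one closed $c$-CMC hypersurface when $3\leq n+1\leq7$, and Zhou \cite{Zhou} extended their theory to several parameters. Dey \cite{Dey} found that each large enough gap in the volume spectrum still produces a critical point of $\ac$. We reprove his two theorems. (The terms are defined in Sections \ref{s2} and \ref{s3}. Manifolds are connected.)

\begin{thm}[\cite{Dey}]\label{main}
Let $(M^{n+1},g)$ be closed, with $n+1\geq3$. Let $k\geq1$ and $c>0$ satisfy $c\vol(g)<\om_{k+1}-\om_k$, and let $\eta>0$. Then some $\Om\in\cm$ is bounded by a closed $c$-CMC hypersurface with optimal regularity and satisfies
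\[\om_k<\om_{k+1}-c\vol(g)\leq\ac(\Om)<\om_k+W_0+\eta.\]
\end{thm}

\begin{thm}[\cite{Dey}]\label{count}
For such a manifold there is $\gamma_0>0$ such that, for every $c>0$, the number of closed $c$-CMC hypersurfaces with optimal regularity is at least $\lfloor\gamma_0c^{-\frac1{n+1}}\rfloor+1$. In particular, this number tends to infinity as $c\to0^+$.
\end{thm}

The proof in \cite{Dey} uses the min-max theory of \cite{ZZ19,Zhou} and the discretization and interpolation theorems of Marques and Neves. It also extends the regularity argument of \cite{ZZ19} to $n\geq7$. That argument classifies blow-ups, proves a singular half-space theorem, glues overlapping replacements and applies unique continuation. The recent treatment by Chambers, Dey, Liokumovich, Zhou and Zhu \cite{CDLZZ} also obtains regularity from successive replacements. The Allen--Cahn method of Bellettini and Wickramasekera \cite{BW20} avoids replacements, but its limits may contain minimal pieces, so it does not determine the value $\ac(\Om)$.

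The proof below uses none of these steps. It rests on two observations.
\begin{itemize}
\item We run the min-max argument on $BV$ functions that are close to characteristic functions. Local deformations can then simply be added. We pass back to families of sets only once, by the elementary Lemma \ref{interp}.
\item Let $\Om$ be the $L^1$ limit of the min-max sequence. We construct replacements for the mean curvature $c+\alpha f$, where $\alpha$ is small and $f$ is a smooth approximation of $2\chi_\Om-1$. The extra term forces the replacements to converge to $\Om$ itself (Proposition \ref{repl}). So $\del\Om$ is locally a limit of stable hypersurfaces, and is therefore regular. One first variation computation then shows that no area is lost.
\end{itemize}
The only deep results we quote for Theorem \ref{main} are the regularity of local minimizers and the theory of stable hypersurfaces of Bellettini and Wickramasekera \cite{BW19}. Both are also used in \cite{Dey}.

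Several ingredients come from earlier work. The cone family in Section \ref{s4}, its comparison with $\om_{k+1}$ and the counting argument are Dey's. He builds on \cite{Zhou}, and the scheme is analogous to perturbation from symmetry \cite{Rab}. Pulling tight, the almost minimizing property and minimization along chains go back to Almgren and Pitts, and our separation condition follows \cite{CD,DR}. Zhou and Zhu \cite{ZZ19} observed that $c>0$ forces multiplicity one. The passage between functions and their level sets is modeled on \cite{Gua,GG}. Minimizers trapped between two sets were used for one-parameter interpolation by Chambers and Liokumovich \cite{ChL}. Our perturbation is close in spirit to the selection principle of Cicalese and Leonardi \cite{CiL}.

\section{Notation and Preliminaries}\label{s2}
\subsection{Notation}
\begin{tabular}{ll}
$\|u\|$, $|E|$ & the $L^1(M)$ norm of a function, the volume of a set\\
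$P(u)$ & the total variation $|Du|(M)$, equal to $+\infty$ if $u\notin BV(M)$\\
$\cm$ & the sets of finite perimeter in $M$, with the $L^1$ topology\\
$B(p,r)$, $A(p,s,r)$ & the open geodesic ball and the open geodesic annulus\\
$\|V\|$, $\delta V$ & the weight and the first variation of a varifold $V$\\
$CZ$, $SZ$ & the cone over $Z$, the suspension of $Z$
\end{tabular}

\subsection{Functions of bounded variation and the $\ac$ functional}
We identify $E\in\cm$ with $\chi_E$. As a subset of $M$, $\del E$ means $\spt|D\chi_E|$. For $u\in L^1(M)$ and $h\in C^\infty(M)$ put
\[\cA^h(u)=P(u)-\int_Mhu,\qquad d(u)=\int_M\min\{|u|,|1-u|\}.\]
On $L^1(M)$, the functional $\cA^h$ is convex and lower semicontinuous, and $d$ is $1$-Lipschitz. For $E,F\in\cm$, $u,v\in BV(M)$ and Lipschitz $\zeta:M\to[0,1]$, we have the standard inequalities \cite[Chapter 3]{AFP}
\begin{gather}
|D\chi_{E\cap F}|+|D\chi_{E\cup F}|\leq|D\chi_E|+|D\chi_F|,\label{sub}\\
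P\big(\zeta v+(1-\zeta)u\big)\leq\int\zeta\,|Dv|+\int(1-\zeta)\,|Du|+\int|u-v|\,|\nabla\zeta|.\label{prod}
\end{gather}

\begin{lem}\label{round}
Let $u\in BV(M)$ satisfy $d(u)\leq\theta^2$, where $0<\theta<\frac12$, and let $\zeta\geq0$ be continuous. Then there is $E\in\cm$ with $\|u-\chi_E\|\leq\theta$ and $(1-2\theta)\int\zeta\,|D\chi_E|\leq\int\zeta\,|Du|$.
\end{lem}
\begin{proof}
By the coarea formula, the second inequality holds for $E=\{u>t\}$ with some $t\in(\theta,1-\theta)$. For such $t$ we have $|u-\chi_E|\leq\theta^{-1}\min\{|u|,|1-u|\}$ pointwise.
\end{proof}

For $u\in BV(M)$, let $V_u$ be the $n$-varifold with weight $|Du|$ whose planes are orthogonal to $Du/|Du|$. For a vector field $\xi$, let $u^\xi$ be the transport of $u$ by the time-one flow of $\xi$. The first variation of $\cA^h$ is
\[\delta\cA^h_u(\xi)=\frac{d}{dt}\Big|_{t=0}\cA^h(u^{t\xi})=\int\dv_\pi\xi\;dV_u(y,\pi)-\int_Mu\dv(h\xi).\]
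Fix a Sobolev Hilbert space $\fX$ of vector fields that embeds in $C^2$. The varifold $V_{u^\xi}$ is the push-forward of $V_u$. So for $\|\xi\|_\fX\leq1$, a change of variables gives
\begin{equation}\label{flow}
\|\delta\ac_{u^\xi}-\delta\ac_u\|_{\fX^*}\leq C\|\xi\|_\fX,\qquad d(u^\xi)\leq(1+C\|\xi\|_\fX)\,d(u).
\end{equation}
Here $C$ depends only on $(M,g)$, $c$ and a bound for $P(u)+\|u\|$.

\subsection{The volume spectrum}
The space of mod $2$ boundaries, with the flat topology, is the quotient of $\cm$ by $E\mapsto M\setminus E$. Its $\bbz_2$-cohomology is generated by the class of this double cover \cite{MN21}. Pulling back the cover, we can state the definition of the widths in terms of sets.

Let $Y$ be a finite simplicial complex with a free simplicial involution $T$, and let $\lambda_Y\in H^1(Y/T;\bbz_2)$ be the class of the cover $Y\to Y/T$. A map $\Psi:Y\to\cm$ is \emph{odd} if $\Psi(Ty)=M\setminus\Psi(y)$. It has \emph{no concentration of mass} if $\sup_{y,p}|D\chi_{\Psi(y)}|(B(p,r))\to0$ as $r\to0$. The \emph{$k$-width} is
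\[\om_k=\inf_\Psi\,\sup_{y\in Y}P(\Psi(y)),\]
where $\Psi$ ranges over the continuous odd maps with no concentration of mass, defined on any $Y$ with $\lambda_Y^k\neq0$. By the work of Gromov and Guth (see \cite{MN17,LMN}), there is $K_0=K_0(M,g)>0$ such that
\begin{equation}\label{growth}
\om_k\geq K_0k^{\frac1{n+1}}\quad\text{for all }k\geq1.
\end{equation}
The \emph{one-parameter width} $W_0$ is the infimum of $\sup_tP(\Lambda(t))$ over the continuous paths $\Lambda:[0,1]\to\cm$ from $M$ to $\emptyset$ with no concentration of mass. Such a path and its complement form an odd map on a circle, so $\om_1\leq W_0$.

\subsection{A fact from topology}
A free involution $T$ of $Z$ extends to $SZ$ by $T(z,t)=(Tz,-t)$, $t\in[-1,1]$. We regard $CZ$ as the half $t\geq0$ and $Z$ as the equator $t=0$. The following property of the cohomological index is classical; compare \cite{FR}.

\begin{lem}\label{susp}
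If $k\geq1$ and $\lambda_Z^k\neq0$, then $\lambda_{SZ}^{k+1}\neq0$.
\end{lem}
\begin{proof}
With $\bbz_2$ coefficients, the Gysin sequence
\[H^k(SZ)\xrightarrow{\ \mathrm{tr}\ }H^k(SZ/T)\xrightarrow{\ \smile\lambda_{SZ}\ }H^{k+1}(SZ/T)\]
is exact and natural. If $\lambda_{SZ}^{k+1}=0$, then $\lambda_{SZ}^k=\mathrm{tr}(a)$ for some $a$, and so $\lambda_Z^k=\mathrm{tr}(a|_Z)$. But $a|_Z=0$, because the inclusion $Z\subset SZ$ is null-homotopic.
\end{proof}

\section{Min-max CMC hypersurfaces in all dimensions}\label{s3}
We first state the regularity theory that we quote (Theorem \ref{known}). We then prove the min-max theorem that we need (Theorem \ref{minmax}).

\begin{defn}
Let $U\subset M$ be open and let $h>0$ be smooth. A set $E$ of finite perimeter is \emph{$h$-critical in $U$} if $\delta\cA^h_E(\xi)=0$ for all smooth $\xi$ compactly supported in $U$. A point of $\del E$ is \emph{regular} if near it $\del E$ is
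\begin{itemize}
\item a smooth embedded hypersurface, or
\item the union of two such hypersurfaces, which lie on one side of each other and meet in an $\cH^n$-null set.
\end{itemize}
The other points of $\del E$ form the closed set $sing(E)$. We call a nonempty $\del\Om$ a \emph{closed $c$-CMC hypersurface with optimal regularity} if $\Om$ is $c$-critical in $M$ and $\dim_\cH sing(\Om)\leq n-7$. For $n\leq6$ this means that $sing(\Om)=\emptyset$.
\end{defn}

Criticality says that $V_\Om$ has bounded first variation and mean curvature $c$ with respect to the inward normal. So this definition implies the one in \cite{Dey}.

\begin{defn}
$E$ is \emph{$h$-stable in $U$} if it is $h$-critical in $U$, $\cH^{n-1}(sing(E)\cap U)=0$, and the regular part of $\del E\cap U$ is weakly stable as an immersion. The last condition means that the second variation of $\cA^h$ is nonnegative for compactly supported variations that preserve the enclosed $h$-weighted volume.
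\end{defn}

\begin{thm}[\cite{Mor}, \cite{BW19}]\label{known}
Let $U\subset M$ be open and orientable, and let $h,h_i$ be smooth and positive.
\begin{itemize}
\item[(a)] Suppose that, for some $\tau>0$, $E$ minimizes $\cA^h$ among the sets $F$ with $E\triangle F\Subset U$ and $|E\triangle F|<\tau$. Then $E$ is $h$-stable in $U$.
\item[(b)] If $E$ is $h$-stable in $U$, then $\dim_\cH(sing(E)\cap U)\leq n-7$.
\item[(c)] Let $E_i$ be $h_i$-stable in $U$, with uniformly bounded perimeter in $U$. Suppose that $h_i\to c>0$ in $C^2$ and $E_i\to\Om$ in $L^1(U)$. Then $\Om$ is $c$-stable in $U$, and $V_{E_i}\to V_\Om$ in $U$.
\end{itemize}
\end{thm}

Part (a) follows from the classical regularity of local minimizers (\cite{Mor}, \cite[Section 2.2]{ZZ20}). Their boundaries are smooth and embedded wherever they have a tangent plane, and this happens off a set of dimension at most $n-7$.

Parts (b) and (c) are \cite[Theorems 1.1 and 1.2]{BW19}, specialized to boundaries. Those theorems concern integral varifolds and have two further hypotheses. Both follow from $\cH^{n-1}(sing(E)\cap U)=0$. The first excludes classical singularities, and these would form an $(n-1)$-dimensional subset of $sing(E)$. The second requires that, where $\del E$ is the union of two distinct $C^{1,\alpha}$ graphs over a disc, the graphs agree only on a null set. Off the projection of $sing(E)$, they locally agree either identically or on a null set. That projection does not disconnect the disc, so the second alternative holds throughout.

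In (c), the cited theorem gives a subsequential limit $W$ of $V_{E_i}$. It is an integral varifold whose support is regular off a set of dimension at most $n-7$, is weakly stable, and has mean curvature of length $c$. Passing to the limit in the criticality of $E_i$ gives $\delta W(\xi)=c\int_\Om\dv\xi$, so $|\delta W|=c|D\chi_\Om|$. The embedded part of the support has full $\cH^n$ measure. There the multiplicity is locally constant by the constancy theorem, so $|\delta W|=c\|W\|$. Hence $W=V_\Om$, as stated.

\begin{defn}\label{class}
Let $X\subset\bbr^l$ be compact and let $Z\subset X$ be closed. Let $\Phi:X\to\cm$ be continuous with bounded perimeter, let $c>0$, and let $b>\sup_Z\ac\circ\Phi$. For $\tau>0$, let $\Pi_\tau$ be the set of continuous maps $x\mapsto u_x$ from $X$ to $L^1(M)$ such that
\[\sup_{x\in X}d(u_x)<\tau,\qquad\sup_{z\in Z}\|u_z-\chi_{\Phi(z)}\|<\tau,\qquad\sup_{z\in Z}\ac(u_z)<b.\]
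Put $L_\tau=\inf_{\Pi_\tau}\sup_{x\in X}\ac(u_x)$ and $L=\lim_{\tau\downarrow0}L_\tau$.
\end{defn}

The classes $\Pi_\tau$ shrink as $\tau\downarrow0$, and they all contain $\Phi$. So $L_\tau\leq L\leq\sup_X\ac\circ\Phi$.

\begin{thm}\label{minmax}
If $L>b>0$, then there is $\Om\in\cm$ with $\ac(\Om)=L$ whose boundary is a closed $c$-CMC hypersurface with optimal regularity.
\end{thm}

The proof has four parts and occupies the rest of this section. The constants $C$ do not depend on the small parameters introduced along the way.

\medskip\noindent\textbf{Part 1. Almost minimizing functions.}
Let $N=3^l$. Open sets $U_1,\dots,U_N\subset M$ are \emph{separated} if
\[\dist(U_i,U_j)>\min\{\diam U_i,\diam U_j\}\quad\text{for }i\neq j.\]
Consider an $L^1$-continuous path $u+w_t$, $0\leq t\leq1$, with $w_0=0$. It is \emph{$(\ve,\tau)$-admissible in $U$} if the $w_t$ vanish outside a compact subset of $U$ and
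\[d(u+w_t)\leq\tau,\qquad\ac(u+w_t)\leq\ac(u)+\ve\qquad\text{for all }t.\]
We say that $u$ is \emph{$(\ve,\tau)$-almost minimizing in $U$} if every such path has $\ac(u+w_1)>\ac(u)-3N\ve$.

\begin{pro}\label{am}
Let $\ve,\tau\in(0,1)$ satisfy $3N\ve<L-b$ and $L_{3N\tau}>L-\ve$, and let $0<\theta\leq\tau$. Then there is $u\in C^1(M)$ with
\begin{equation}\label{slice}
d(u)<\theta^2,\qquad|\ac(u)-L|\leq3N\ve,\qquad\|\delta\ac_u\|_{\fX^*}\leq C\sqrt\ve,
\end{equation}
which is $(\ve,\tau)$-almost minimizing in at least one of any $N$ separated open sets.
\end{pro}
\begin{proof}
Take $(u_x)\in\Pi_{\theta^2/2}$ with $\sup_x\ac(u_x)<L+\ve$. The heat semigroup maps $L^1$ continuously to $C^1$, and it tends to the identity uniformly on compact subsets of $L^1$. By Bochner's formula it satisfies $P(e^{s\Delta}u)\leq e^{Cs}P(u)$. After applying it for a short time, we may therefore assume that $x\mapsto u_x$ is continuous into $C^1(M)$.

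Next we take one step of gradient descent. Let $G_x\in\fX$ represent $\delta\ac_{u_x}$. It is continuous in $x$, and $\|G_x\|_\fX\leq C$. Choose a continuous $\beta:X\to[0,1]$ that is $0$ on $Z$ and $1$ where $\ac(u_x)\geq L-3N\ve$. Replace $u_x$ by $u_x^\xi$, where $\xi=-a\beta(x)G_x$ and $a>0$ is a small constant. By \eqref{flow}, this at most doubles $d(u_x)$ and lowers $\ac(u_x)$ by at least $\frac a2\beta(x)\|G_x\|_\fX^2$. The new family, still denoted $(u_x)$, is continuous into $C^1(M)$ and lies in $\Pi_{\theta^2}$. The compact set
\[K=\{x\in X:\ac(u_x)\geq L-3N\ve\}\]
is disjoint from $Z$. On it we must have had $\beta=1$ and $\|G_x\|_\fX^2\leq C\ve$. By \eqref{flow} again, $u_x$ satisfies \eqref{slice} for all $x\in K$.

Suppose that no $u_x$ with $x\in K$ has the last property in the statement. Tile $\bbr^l$ by a grid of small closed cubes, and keep those that meet $K$. For each such cube $Q$, choose $x_Q\in Q\cap K$ and a list of $N$ separated sets in none of which $u_{x_Q}$ is almost minimizing. Let $2Q$ be the concentric open cube of twice the side. Call $Q\neq Q'$ neighbors if $2Q\cap2Q'\neq\emptyset$. Each cube has at most $N-1$ neighbors.

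We select a set $U_Q$ from each list so that neighbors get disjoint sets. Among the sets remaining in the lists of the cubes not yet served, take one of least diameter and give it to its cube. Delete the sets that meet it from the lists of the unserved neighbors, and repeat. By separation, each step deletes at most one set from each of these lists. So no list is ever exhausted.

Let $u_{x_Q}+w^Q_t$ be an admissible path in $U_Q$ that lowers $\ac$ by at least $3N\ve$. The map $x\mapsto u_x$ is uniformly continuous in the $BV$ norm. So if the grid is fine enough, each $2Q$ misses $Z$, and for all $x\in2Q\cap X$ and $t\in[0,1]$,
\[d(u_x+w_t^Q)\leq2\tau,\quad\ac(u_x+w^Q_t)\leq\ac(u_x)+2\ve,\quad\ac(u_x+w^Q_1)\leq\ac(u_x)-(3N-1)\ve.\]
Choose continuous functions $t_Q:\bbr^l\to[0,1]$ equal to $1$ on $Q$ and to $0$ outside $2Q$, and set
\[\tilde u_x=u_x+\sum_Qw^Q_{t_Q(x)}.\]
For each $x$, at most $N$ terms of the sum are nonzero. They have disjoint supports, so the changes they make to $d$ and to $\ac$ add up. Hence $(\tilde u_x)\in\Pi_{3N\tau}$, and
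\[\ac(\tilde u_x)\leq\begin{cases}L+\ve+2(N-1)\ve-(3N-1)\ve&\text{if }x\in K,\\ L-3N\ve+2N\ve&\text{if }x\notin K.\end{cases}\]
Both bounds equal $L-N\ve$. This contradicts $L_{3N\tau}>L-\ve$.
\end{proof}

\noindent\textbf{Part 2. The limit.}
Take $\ve_i\to0$ and corresponding $\tau_i$. Let $u_i$ be given by Proposition \ref{am} with $\theta_i=\min\{\ve_i,\tau_i\}/i$. After passing to a subsequence, $u_i\to\chi_\Om$ in $L^1$ for some $\Om\in\cm$, and $V_{u_i}\to V$ as varifolds. Lower semicontinuity and \eqref{slice} give
\begin{equation}\label{limit}
\|V\|\geq|D\chi_\Om|,\qquad\|V\|(M)-c|\Om|=L,\qquad\delta V(\xi)=c\int_\Om\dv\xi.
\end{equation}
In particular $|\delta V|\leq c\|V\|$, so the monotonicity formula \cite[\S40]{Sim} yields
\begin{equation}\label{mono}
|D\chi_\Om|(B(p,r))\leq\|V\|(B(p,r))\leq Cr^n.
\end{equation}

From now on, all radii are smaller than the injectivity radius. Call an annulus \emph{good} if $u_i$ is $(\ve_i,\tau_i)$-almost minimizing in it for infinitely many $i$. An annulus contained in a good one is good. For every $p\in M$ there is $r_p>0$ such that
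\begin{equation}\label{good}
A(p,s,2r_p)\text{ is good for all }0<s<2r_p.
\end{equation}
Otherwise we could find $N$ annuli $A(p,s_j,r_j)$ with $r_{j+1}<s_j/3$, none of them good. These annuli are separated, which contradicts the choice of $u_i$ for large $i$.

\medskip\noindent\textbf{Part 3. The set $\Om$ is its own replacement.}

\begin{pro}\label{repl}
Let $U$ be a good annulus and let $U'\Subset U$ be open. Then $\Om$ is $c$-stable in $U'$. Moreover, there is a varifold $V^*$ with
\[V^*=V_\Om\text{ in }U',\qquad V^*=V\text{ outside }U,\qquad\|V^*\|\geq|D\chi_\Om|,\qquad\delta V^*=\delta V.\]
\end{pro}
\begin{proof}
We keep only large indices $i$ for which $u_i$ is almost minimizing in $U$. First we turn $u_i$ into a set inside $U'$. Fix $\zeta\in C_c^\infty(U;[0,1])$ with $\zeta=1$ on $U'$. Let $F_i$ be the set given by Lemma \ref{round} for $u_i$, $\theta_i$ and $\zeta$, and put $v_i^0=\zeta\chi_{F_i}+(1-\zeta)u_i$. Then $\|v_i^0-u_i\|\leq\theta_i$, and \eqref{prod} gives $P(v_i^0)\leq P(u_i)+O(\theta_i)$. Hence, for large $i$,
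\[\ac(v_i^0)\leq\ac(u_i)+\ve_i/2,\qquad d(v_i^0)\leq\tau_i/2.\]

Next we perturb the functional. Choose $\kappa_i\to0^+$ and $f_i\in C^\infty(M)$ such that
\[\|v_i^0-\chi_\Om\|\leq\kappa_i,\qquad\|f_i-(2\chi_\Om-1)\|\leq\kappa_i,\qquad\frac{\ve_i}{\kappa_i}\|f_i\|_{C^2}\to0.\]
To do so, fix a sequence of smooth approximations of $2\chi_\Om-1$ and run through it slowly enough. Put
\[\alpha_i=\frac{\ve_i}{4\kappa_i},\qquad h_i=c+\alpha_if_i,\]
so that $h_i\to c$ in $C^2$. Let $\mathcal S_i$ be the set of functions $v$ that equal $v_i^0$ outside $U'$, take only the values $0$ and $1$ in $U'$, and satisfy $\cA^{h_i}(v)\leq\cA^{h_i}(v_i^0)$. This set is compact in $L^1$. For $v\in\mathcal S_i$ we have, pointwise,
\[|v_i^0-v|\leq1,\qquad(2\chi_\Om-1)(v_i^0-v)=|v-\chi_\Om|-|v_i^0-\chi_\Om|.\]
Thus $\int f_i(v_i^0-v)\geq\|v-\chi_\Om\|-2\kappa_i$, and the inequality $\cA^{h_i}(v)\leq\cA^{h_i}(v_i^0)$ gives
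\begin{equation}\label{key}
\ac(v)+\alpha_i\|v-\chi_\Om\|\leq\ac(v_i^0)+2\alpha_i\kappa_i\leq\ac(u_i)+\ve_i\qquad\text{for all }v\in\mathcal S_i.
\end{equation}

Consider the elements of $\mathcal S_i$ that can be reached from $v_i^0$ by a finite chain in $\mathcal S_i$ with steps of $L^1$ length less than $\tau_i/2$. They form a closed subset of $\mathcal S_i$, so one of them, $v_i$, minimizes $\cA^{h_i}$ on this subset. In $U'$, $v_i$ is the characteristic function of a set $E_i$. A chain can always be extended by one step, so $E_i$ satisfies the hypothesis of Theorem \ref{known}(a) in $U'$. Hence $E_i$ is $h_i$-stable in $U'$.

Join $u_i$ to $v_i^0$, and then along a chain to $v_i$, by straight segments. Every vertex of this path has $d\leq\tau_i/2$, and every segment has length at most $\tau_i/2$. By \eqref{key} and the convexity of $\ac$, the path is $(\ve_i,\tau_i)$-admissible in $U$. Therefore $\ac(v_i)>\ac(u_i)-3N\ve_i$, and \eqref{key} gives
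\[\|v_i-\chi_\Om\|\leq\frac{(3N+1)\ve_i}{\alpha_i}=4(3N+1)\kappa_i\longrightarrow0.\]
By \eqref{key}, $P(v_i)$ is bounded. Theorem \ref{known}(c) now shows that $\Om$ is $c$-stable in $U'$, and that any subsequential limit $V^*$ of $V_{v_i}$ equals $V_\Om$ in $U'$. Also $V^*=V$ outside $\spt\zeta$, and $\|V^*\|\geq|D\chi_\Om|$ by lower semicontinuity.

By a partition of unity, it remains to show that $\delta V^*(\xi)=\delta V(\xi)$ for smooth $\xi$ compactly supported in $U$. By \eqref{limit}, the difference is $\lim_i\delta\ac_{v_i}(\xi)$. If this is not zero, we may assume that it equals $-2a<0$. By \eqref{flow}, there is $t_0>0$ such that, for all large $i$ and $0\leq t\leq t_0$,
\[\ac(v_i^{t\xi})\leq\ac(v_i)-at,\qquad d(v_i^{t\xi})\leq2d(v_i)\leq\tau_i.\]
So our admissible path can be prolonged to end at a value of $\ac$ at most $\ac(u_i)+\ve_i-at_0$. For large $i$, this contradicts the almost minimizing property.
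\end{proof}

\noindent\textbf{Part 4. Regularity of $\del\Om$ and the value of $\ac(\Om)$.}
Fix $p\in M$. By \eqref{good} and Proposition \ref{repl}, $\Om$ is $c$-stable in $B(p,r_p)\setminus\{p\}$. By \eqref{mono}, cutting off a vector field inside $B(p,r)$ changes $\delta\ac_\Om$ by $O(r^{n-1})$. Since $n\geq2$, $\Om$ is $c$-critical in $B(p,r_p)$. If $p\in sing(\Om)$, then $\Om$ is $c$-stable in this whole ball, and we apply Theorem \ref{known}(b) there. Otherwise we apply it in the punctured ball. As $p$ is arbitrary, $\Om$ is $c$-critical in $M$ and $\dim_\cH sing(\Om)\leq n-7$.

Finally we show that the nonnegative measure $\mu=\|V\|-|D\chi_\Om|$ vanishes. For small $r$, apply Proposition \ref{repl} with $U=A(p,r,5r)$ and $U'=A(p,2r,4r)$. Since $\Om$ is $c$-critical, $\delta V^*=\delta V=\delta V_\Om$. Let $\rho=\dist(p,\cdot)$, and let $\xi$ be a smooth field, supported in $B(p,4r)$, that equals $\rho\nabla\rho$ near $B=\overline{B(p,2r)}$. The varifolds $V^*$ and $V_\Om$ agree in $U'$, so
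\[\int_B\dv_\pi\xi\;dV^*=\int_B\dv_\pi\xi\;dV_\Om.\]
On $B$ we have $|\dv_\pi\xi-n|\leq Cr^2$ for every hyperplane $\pi$. Also, $\|V^*\|-|D\chi_\Om|$ is nonnegative and equals $\mu$ on $B(p,r)$. Hence, by \eqref{mono},
\[\mu(B(p,r))\leq\|V^*\|(B)-|D\chi_\Om|(B)\leq Cr^2|D\chi_\Om|(B)\leq Cr^{n+2}.\]
Thus $\mu$ has $(n+1)$-dimensional density zero at every point of $M$, and so $\mu=0$ \cite[Theorem 3.2]{Sim}. Now \eqref{limit} gives $\ac(\Om)=L$. Since $L>0$, $\del\Om$ is nonempty. This proves Theorem \ref{minmax}.\qed

\section{Proof of the main theorems}\label{s4}
To compare $L$ with $\om_{k+1}$, we must turn a fine discrete family of sets into a continuous one.

\begin{lem}\label{interp}
For every $m\geq1$ and $\delta>0$ there is $\tau>0$ with the following property. Let $Y$ be a finite simplicial complex of dimension at most $m$ with a free simplicial involution $T$. Let $y\mapsto E_y\in\cm$ be an odd map on its vertices, with $|E_y\triangle E_{y'}|\leq\tau$ for adjacent $y,y'$. Then this map has a continuous odd extension $\Psi:Y\to\cm$ with no concentration of mass, and
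\[\sup_YP\circ\Psi\leq\max_yP(E_y)+m\delta.\]
\end{lem}
\begin{proof}
Fix $r>0$ so small that geodesic spheres of radius at most $2r$ are smooth and have area at most $\delta/4$. Cover $M$ by balls $B(p_j,r)$, $1\leq j\leq J$, and let $\tau=r\delta/(4Jm)$.

For a simplex $\sigma$, put
\[I_\sigma=\Big\{E\in\cm:\bigcap_yE_y\subset E\subset\bigcup_yE_y\Big\},\qquad D_\sigma=\bigcup_yE_y\setminus\bigcap_yE_y,\]
where $y$ runs over the vertices of $\sigma$. Let $E_\sigma$ minimize $P$ in $I_\sigma$. Since $|D_\sigma|\leq m\tau$, there are radii $r_j\in(r,2r)$ at which $s\mapsto|D_\sigma\cap B(p_j,s)|$ has derivative at most $m\tau/r$. Grow the balls $B(p_j,r_j)$ from their centers, one after another. Their unions form a continuous family $U_t$, $0\leq t\leq1$, from $\emptyset$ to $M$. For $E\in I_\sigma$ define
\[H_t(E)=(E_\sigma\cap U_t)\cup(E\setminus U_t),\qquad H'_t(E)=(E\cap U_t)\cup(E_\sigma\setminus U_t).\]
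Both sets lie in $I_\sigma$. Apply \eqref{prod} with $\zeta=(1-\dist(\cdot,U_t)/s)_+$ to the pair $E,E_\sigma$ in both orders. Add the two inequalities and let $s\to0$. In the limit, each completed ball contributes at most $m\tau/r$ to $\int_{D_\sigma}|\nabla\zeta|$, and the growing ball contributes at most $\delta/4$. Hence
\[P(H_t(E))+P(H'_t(E))\leq P(E)+P(E_\sigma)+\delta.\]
Since $P(H_t'(E))\geq P(E_\sigma)$, we conclude that $P(H_t(E))\leq P(E)+\delta$.

We define $\Psi$ by induction on the skeleta, in such a way that $\Psi(\sigma)\subset I_\sigma$. Choose one simplex $\sigma$ from each pair $\{\sigma,T\sigma\}$, and let $\hat\sigma$ be its barycenter. Set
\[\Psi\big((1-t)y+t\hat\sigma\big)=H_t(\Psi(y)),\qquad y\in\del\sigma,\quad0\leq t\leq1,\]
and define $\Psi$ on $T\sigma$ by oddness. This is continuous because $H_0(E)=E$ and $H_1(E)=E_\sigma$. Each dimension adds at most $\delta$ to the perimeter. Every value of $\Psi$ arises from the finitely many sets $E_\sigma$ and from balls of radius less than $2r$ by a bounded number of unions, intersections and complements. By \eqref{sub}, $\Psi$ has no concentration of mass.
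\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Part 1. The upper bound.} Choose $b$ with
\[\om_k<b<\min\{\om_{k+1}-c\vol(g),\ \om_k+\eta/2\}.\]
There is a continuous odd map $\Phi:Z\to\cm$ with $\lambda_Z^k\neq0$ and $\sup_ZP\circ\Phi<b$. There is also a path $\Lambda$ from $M$ to $\emptyset$ with $\sup P\circ\Lambda<W_0+\eta/2$. Extend $\Phi$ to $X=CZ$ by $\Phi(z,t)=\Phi(z)\cap\Lambda(t)$. Embed $X$ in some $\bbr^l$, and let $L$ be as in Definition \ref{class}. By \eqref{sub},
\[L\leq\sup_XP\circ\Phi<\om_k+W_0+\eta.\]

\noindent\textbf{Part 2. The lower bound.} For small $\theta>0$, take $(u_x)\in\Pi_{\theta^2}$ with $\sup_x\ac(u_x)\leq L+\theta$. Then
\[P(u_x)\leq A_\theta:=L+\theta+c(\vol(g)+\theta^2)\quad\text{for all }x\in X.\]
Subdivide $SZ$ barycentrically until $\|u_y-u_{y'}\|\leq\theta$ for adjacent vertices $y,y'$ of $X$. For a vertex $y\in Z$, let $E_y=\Phi(y)$. For a vertex $y\in X\setminus Z$, let $E_y$ be the set that Lemma \ref{round} gives for $u_y$ and $\zeta=1$, and let $E_{Ty}=M\setminus E_y$. This defines an odd map on the vertices of $SZ$, with
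\[P(E_y)\leq\max\Big\{b,\frac{A_\theta}{1-2\theta}\Big\},\qquad|E_y\triangle E_{y'}|\leq3\theta\quad\text{for adjacent }y,y'.\]
Let $m=\dim SZ$ and $\delta>0$. For small $\theta$, Lemma \ref{interp} extends this map to $SZ$. By Lemma \ref{susp}, the extension is a competitor in the definition of $\om_{k+1}$. Letting $\theta\to0$ and then $\delta\to0$, we get
\[\om_{k+1}\leq\max\{b,\ L+c\vol(g)\}.\]
Since $b<\om_{k+1}$, it follows that $L\geq\om_{k+1}-c\vol(g)>b$. Theorem \ref{minmax} now gives the required $\Om$, with $\ac(\Om)=L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
We prove the theorem with the constant obtained in \cite{Dey},
\[\gamma_0=\frac{K_0}{4W_0}\Big(\frac{W_0}{\vol(g)}\Big)^{\frac1{n+1}}.\]

First we find one hypersurface for every $c>0$. The isoperimetric inequality gives $I>0$ such that $P(E)\geq I|E|^{\frac n{n+1}}$ whenever $|E|\leq\vol(g)/2$. Fix $a\in(0,\vol(g)/2)$ so small that $2b:=Ia^{\frac n{n+1}}-ca>0$. In Definition \ref{class}, take $X=[0,1]$, $Z=\{0,1\}$ and a path $\Phi$ from $M$ to $\emptyset$. The classes $\Pi_\tau$ do not depend on the path, so $L\leq W_0$. For small $\theta$, every family in $\Pi_{\theta^2}$ contains a function with integral $a$. Applying Lemma \ref{round} to it and letting $\theta\to0$, we get $L\geq2b$. Theorem \ref{minmax} gives a $c$-CMC boundary $\del\Om_0$ with $\ac(\Om_0)\leq W_0$.

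Letting $c,\eta\to0$ in Theorem \ref{main} shows that $\om_{k+1}\leq\om_k+W_0$ for all $k\geq1$. Recall also that $\om_1\leq W_0$. Now let $j$ be an integer with $1\leq j\leq\gamma_0c^{-\frac1{n+1}}$. Let $q$ and $r$ be the first indices with $\om_q\geq(4j-3)W_0$ and $\om_r\geq(4j-1)W_0$. Then $\om_q<(4j-2)W_0$, so $\om_r-\om_q>W_0$. By \eqref{growth}, applied to $\om_{r-1}$,
\[r-q\leq r-1<\Big(\frac{4jW_0}{K_0}\Big)^{n+1}\leq\frac{W_0}{c\vol(g)}.\]
So $\om_{k+1}-\om_k>c\vol(g)$ for some $k$ with $q\leq k<r$. Theorem \ref{main}, with $\eta=W_0$, gives a $c$-CMC boundary $\del\Om_j$ with
\[(4j-3)W_0<\ac(\Om_j)<(4j+1)W_0.\]
The sets $\Om_0,\Om_1,\dots$ have different values of $\ac$. Each is determined by its boundary, whose mean curvature vector points into it. Hence the hypersurfaces $\del\Om_j$, $0\leq j\leq\lfloor\gamma_0c^{-\frac1{n+1}}\rfloor$, are distinct.
\end{proof}

\end{document}
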